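\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title[Restriction of Schr\"odinger eigenfunctions: a short proof]
{A short proof of the restriction estimates for Schr\"odinger eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Huang--Wang--Zhang for restrictions
to submanifolds of eigenfunctions of $-\Delta_g+V$, where $V$ is a critically
singular potential on a compact manifold. A single argument covers every
dimension, codimension and exponent, and it removes the logarithmic loss that
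their theorem allows in high dimensions. We average the eigenfunction over one
wavelength using the heat kernel, and then estimate the free resolvent in the
averaged norm by one interpolation.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension
$n\ge2$. Let $\Sigma\subset M$ be a compact smooth embedded submanifold,
possibly with boundary, of dimension $1\le k\le n-1$. The $L^p(\Sigma)$ norms of
an eigenfunction show how strongly it concentrates along $\Sigma$. For
$2\le p\le\infty$, put
\begin{equation}\label{delta}
\delta(k,p)=\begin{cases}
\frac{n-1}4-\frac{n-2}{2p},&\text{if } k=n-1\text{ and }p\le\frac{2n}{n-1},\\[2pt]
\frac{n-1}2-\frac kp,&\text{otherwise},
\end{cases}
\end{equation}
and
\[
\Lambda_{k,p}(\la)=\begin{cases}
\la^{\delta(k,p)},&\text{if }(k,p)\ne(n-2,2),\\
\la^{\delta(k,p)}(\log(2+\la))^{1/2},&\text{if }(k,p)=(n-2,2).
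\end{cases}
\]
By the work of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}, solutions of
$-\Delta_ge_\la=\la^2e_\la$ with $\la\ge1$ satisfy
\begin{equation}\label{classical}
\|e_\la\|_{L^p(\Sigma)}\ls\Lambda_{k,p}(\la)\|e_\la\|_{L^2(M)}.
\end{equation}
The powers of $\la$ are attained on the sphere. Wang--Zhang \cite{WZ} recently
showed that the logarithm at $(k,p)=(n-2,2)$ cannot be dropped in general.

Now consider $H_V=-\Delta_g+V$, where $V$ is real and belongs to both
$L^{n/2}(M)$ and the Kato class $\mathcal K(M)$. Sogge's $L^p(M)$ bounds
\cite{Sogge} were extended to these operators by Blair--Sire--Sogge \cite{BSS};
see also Blair--Huang--Sire--Sogge \cite{BHSS}. Blair--Park \cite{BP,BP2} studied
restrictions to submanifolds of codimension one and two. Huang--Wang--Zhang
\cite[Theorem 1.1]{HWZ} proved \eqref{classical} for eigenfunctions of $H_V$ in
every codimension. Their theorem allows an additional logarithmic factor when
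$n\ge5$, $k>n/2$ and $p<2.3$, unless $V\in L^q(M)$ for some $q>n/2$.

\subsection{Main results}
For $\la\ge10$, let $E_\la$ be the span of the eigenfunctions of $H_V$ with
eigenvalues in $[\la^2,(\la+1)^2]$. We prove the theorem of Huang--Wang--Zhang
with no exceptional range.

\begin{theorem}\label{main}
Let $V\in L^{n/2}(M)\cap\mathcal K(M)$. For all $n\ge2$, $1\le k\le n-1$ and
$2\le p\le\infty$,
\[
\|u\|_{L^p(\Sigma)}\ls\Lambda_{k,p}(\la)\|u\|_{L^2(M)},\qquad u\in E_\la.
\]
In particular, \eqref{classical} holds whenever $H_Ve_\la=\la^2e_\la$ and
$\la\ge10$.
\end{theorem}

Potentials in $L^q(M)$ with $q>n/2$ are included, by H\"older's inequality.
Theorem \ref{main} is a case of the following transfer principle, in which
$P=\sqrt{-\Delta_g}$ and $\Pi_m=\1_{[m-1,m)}(P)$ for $m=1,2,\dots$

\begin{theorem}\label{transfer}
Let $V\in L^{n/2}(M)\cap\mathcal K(M)$ and $2\le p\le\infty$. Let $\Sigma$ be as
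above, or let $\Sigma=M$ and $k=n$. Let
$\Lambda(\la)=\la^\delta(\log(2+\la))^\gamma$, where
\begin{equation}\label{cond}
\gamma\ge0,\qquad\delta>0,\qquad\delta\ge\tfrac{n-1}2-\tfrac kp.
\end{equation}
Suppose that
\begin{equation}\label{hyp}
\|\Pi_m\|_{L^2(M)\to L^p(\Sigma)}\ls\Lambda(m),\qquad m\ge1.
\end{equation}
Then $\|u\|_{L^p(\Sigma)}\ls\Lambda(\la)\|u\|_{L^2(M)}$ for all $u\in E_\la$.
\end{theorem}

These results also remove the losses from the bounds in \cite{HWZ} for curved
hypersurfaces and for period integrals on general manifolds. We do not treat the
further improvements in \cite{HWZ} on flat tori and under negative curvature,
which concern shrinking spectral windows.

\subsection{Proof methods}
The proof in \cite{HWZ} expands the difference of the perturbed and free spectral
projectors in two eigenbases and divides it into five frequency regimes. High
codimensions are handled by an induction on $k$ over closed families of
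submanifolds. A logarithm arising in one regime is then removed, for part of the
range of $(n,k,p)$, by oscillatory integral estimates. We replace these steps by
two observations.

First, the Gaussian heat kernel bound dominates an eigenfunction by the average
of its modulus at scale $\la^{-1}$. So we may replace $L^p(\Sigma)$ by an averaged
norm $X$ \emph{before} using the equation. The free resolvent does not map
$L^2(M)$ to $L^2(\Sigma)$ when $k\le n-4$, but it always maps $L^2(M)$ to $X$. The
usual resolvent identity therefore works in every codimension.

Second, cut the resolvent into dyadic pieces in time. The free cluster bounds
estimate each piece on $L^{q_c'}$, where $q_c=\frac{2n+2}{n-1}$, with neither gain
nor loss. The size of the kernel gives an estimate on $L^1$ with a geometric gain.
The potential term lies in $L^{2n/(n+2)}$, and $1\le\frac{2n}{n+2}<q_c'$. Hence
part of the gain survives interpolation, and the pieces can be summed.

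Several ingredients are borrowed. The dyadic decomposition, and the interpolation
of cluster bounds with kernel bounds, come from the global resolvent estimates of
Bourgain--Shao--Sogge--Yao \cite{BSSY}. We absorb the potential as in
\cite{BSS,BHSS}. Mean value inequalities for Kato potentials go back to
Aizenman--Simon \cite{AS}, and heat kernels are used for $L^p(M)$ bounds in
\cite{BSS}. The idea of sweeping out a $\la^{-1}$-neighborhood of $\Sigma$ by
translates of $\Sigma$ appears in \cite[Subsection 3.1]{HWZ}. Here we need it only
for $V=0$.

\subsection{Paper structure}
Section 2 states the classical results that we use. Section 3 introduces the
averaged norm and reduces both theorems to a pair of resolvent estimates, which
are proved in Section 4. Section 5 contains two applications.

\subsection{Notations}
We write $A\ls B$ if $A\le CB$ with a constant that may depend on
$M,g,\Sigma,V,p,\delta,\gamma$, but not on the frequencies, scales or functions
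being estimated. We abbreviate $\|f\|_{L^q(M)}$ to $\|f\|_q$, and $q'$ is the
exponent conjugate to $q$. The geodesic distance is $d(x,y)$, and $B(y,s)$ is the
closed geodesic ball.

\section{Preliminary}

A function $V\in L^1(M)$ lies in $\mathcal K(M)$ if
\[
\lim_{s\to0}\sup_{x\in M}\int_{B(x,s)}W_n(d(x,y))|V(y)|\,dy=0,
\]
where $W_2(t)=|\log t|$ and $W_n(t)=t^{2-n}$ for $n\ge3$. For real
$V\in\mathcal K(M)$, the form sum $H_V$ is self-adjoint and bounded below, with
discrete spectrum. Its eigenfunctions are continuous and solve the eigenvalue
equation in the sense of distributions; see \cite[Section 2.1]{BSS}. The only
estimate for $H_V$ that we quote is the Gaussian bound of Sturm \cite{Sturm}: for
some $c>0$,
\begin{equation}\label{heat}
|e^{-tH_V}(x,y)|\ls t^{-n/2}e^{-cd(x,y)^2/t},\qquad0<t\le1.
\end{equation}

The remaining facts concern $-\Delta_g$. Let $q_c=\frac{2n+2}{n-1}$ and
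$\sigma(q)=\frac{n-1}2-\frac nq$. Sogge's estimate \cite{Sogge} is
\begin{equation}\label{sogge}
\|\Pi_m\|_{L^2\to L^q}=\|\Pi_m\|_{L^{q'}\to L^2}\ls m^{\sigma(q)},
\qquad q_c\le q\le\infty.
\end{equation}
We fix $r=\frac{2n}{n-2}$, with $r=\infty$ when $n=2$. Thus
\begin{equation}\label{r}
r>q_c,\qquad0<\sigma(q_c)<\sigma(r)=\tfrac12,\qquad
\tfrac1{r'}=\tfrac2n+\tfrac1r.
\end{equation}
The estimates of \cite{BGT,Hu} hold for spectral clusters (see also
\cite{Blair}):
\begin{equation}\label{bgt}
\|\Pi_m\|_{L^2(M)\to L^p(\Sigma)}\ls\Lambda_{k,p}(m).
\end{equation}

Finally, the wave kernel $\cos tP(x,y)$ vanishes for $d(x,y)>|t|$. By the Hadamard
parametrix (see \cite{Hang} or \cite[Section 2]{SY}), there is $t_0\in(0,1]$ such
that, for $0<t\le t_0$ and $d(x,y)\le t_0$,
\begin{equation}\label{had}
\cos tP(x,y)=\sum_\pm\int_{\R^n}e^{id(x,y)\xi_1\pm it|\xi|}
\alpha_\pm(t,x,y,|\xi|)\,d\xi+O(1),
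\end{equation}
where $|\partial_t^a\partial_s^b\alpha_\pm(t,x,y,s)|\le C_{a,b}(1+s)^{-b}$. We need
one standard consequence, which is also used in \cite{BSSY,SY}. We include its
proof.

\begin{lemma}\label{kernel}
Fix a smooth function $\beta$ supported in $[\frac12,2]$. For
$\la^{-1}\le\theta\le t_0/2$,
\[
\Big|\int\beta(t/\theta)e^{i\la t-t}\cos tP(x,y)\,dt\Big|
\ls(\la/\theta)^{\frac{n-1}2}\,\1_{B(y,2\theta)}(x).
\]
\end{lemma}

\begin{proof}
By finite propagation speed we may assume that $D=d(x,y)/\theta\le2$. Put
$\nu=\la\theta\ge1$. The error in \eqref{had} contributes $O(\theta)$. After the
substitution $(t,\xi)\mapsto(\theta t,\la\xi)$, the main terms are
$\theta\la^nI_\pm$, where
\[
I_\pm=\iint e^{i\nu(D\xi_1+t(1\pm|\xi|))}\beta(t)e^{-\theta t}
\alpha_\pm(\theta t,x,y,\la|\xi|)\,dt\,d\xi.
\]
It suffices to show that $I_\pm=O(\nu^{-(n+1)/2})$.

The $t$-integral is $O((1+\nu|1\pm|\xi||)^{-N})$ for every $N$. Up to an error
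$O(\nu^{-N})$, we may thus discard $I_+$ and insert in $I_-$ a smooth radial cutoff
to $\frac12\le|\xi|\le2$. All derivatives of the amplitude are then bounded. If
$D\le\frac14$, the $\xi$-gradient of $D\xi_1-t|\xi|$ has length at least
$\frac14$, and integration by parts gives $O(\nu^{-N})$. If $D>\frac14$, write
$\xi=s\omega$ with $\omega\in S^{n-1}$. The $\omega$-integral is the Fourier
transform of surface measure at a point of length $\nu Ds$, so it is
$O(\nu^{-(n-1)/2})$. The remaining factor is
$\int(1+\nu|1-s|)^{-N}ds=O(\nu^{-1})$.
\end{proof}

\section{Main argument}

In Sections 3 and 4 we work under the hypotheses of Theorem \ref{transfer} and
write $\Lambda=\Lambda(\la)$. Define
\[
Gf(x)=\la^n\int_Me^{-\la d(x,y)}|f(y)|\,dy,\qquad\|f\|_X=\|Gf\|_{L^p(\Sigma)}.
\]
For each fixed $\la$, this is an equivalent norm on $L^1(M)$. Let $z=\la+i$, and
let $R=(-\Delta_g-z^2)^{-1}$, acting on distributions. The following estimates do
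not involve $V$. They are proved in Section 4.

\begin{proposition}\label{res}
For $\la\ge10/t_0$,
\[
\|Rf\|_X\ls\Lambda\la^{-1}\|f\|_2\qquad\text{and}\qquad
\|Rf\|_X\ls\Lambda\la^{-1/2}\|f\|_{r'}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $u\in E_\la$ with $\|u\|_2\le1$. Write $u=e^{-\la^{-2}H_V}v$, where
$v\in E_\la$ and $\|v\|_2\le e^2$. By \eqref{heat} and the continuity of $u$ and
$Gv$,
\begin{equation}\label{mean}
|u(x)|\ls Gv(x)\qquad\text{for every }x\in M.
\end{equation}
In particular $\|u\|_\infty\ls\la^n$, so we may assume that $\la\ge10/t_0$. Since
$r'\le n/2$, it also follows that
\[
A=\sup\{\|Vw\|_{r'}:\ w\in E_\la,\ \|w\|_2\le1\}
\]
is finite. We have
\[
v=R(H_V-z^2)v-R(Vv),\qquad\|(H_V-z^2)v\|_2\ls\la.
\]
Hence \eqref{mean} and Proposition \ref{res} give
\begin{equation}\label{almost}
\|u\|_{L^p(\Sigma)}\ls\|v\|_X\ls\Lambda\,(1+\la^{-1/2}A).
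\end{equation}

It remains to show that $A\ls\la^{1/2}$. By \eqref{sogge} and \eqref{r}, the choice
$\Sigma=M$, $p=r$, $\Lambda(\la)=\la^{1/2}$ satisfies \eqref{cond} and
\eqref{hyp}. For this choice, \eqref{almost} says that
$\|u\|_r\le C(\la^{1/2}+A)$, with $C$ independent of $\la$. Write $V=V_1+V_2$,
where $\|V_1\|_{n/2}\le1/(2C)$ and $V_2$ is bounded. By H\"older's inequality,
\[
\|Vu\|_{r'}\le\|V_1\|_{n/2}\|u\|_r+\|V_2\|_n\|u\|_2
\le\tfrac12(\la^{1/2}+A)+\|V_2\|_n.
\]
Taking the supremum over $u$, we get $A\le\la^{1/2}+2\|V_2\|_n\ls\la^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{delta}, $\delta(k,p)\ge\max\{\frac14,\frac{n-1}2-\frac kp\}$. So
$\Lambda_{k,p}$ satisfies \eqref{cond}, and \eqref{hyp} is \eqref{bgt}.
\end{proof}

\subsection{The averaged norm}
The proof of Proposition \ref{res} uses only two properties of $X$.

\begin{lemma}\label{norm}
For $y\in M$ and $\theta\ge\la^{-1}$,
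\begin{equation}\label{ball}
\|\1_{B(y,2\theta)}\|_X\ls\theta^{k/p}.
\end{equation}
For $f\in L^2(M)$,
\begin{equation}\label{freq}
\|f\|_X\ls\Lambda\sum_{m\le2\la}\|\Pi_mf\|_2
+\Lambda\Big(\la\sum_{m>2\la}\|\Pi_mf\|_2^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
A ball of radius $s$ has volume $O(s^n)$, and it meets $\Sigma$ in a set of
$k$-dimensional measure $O(s^k)$. Thus, uniformly in $y\in M$ and $s>0$,
\begin{equation}\label{vol}
\int_Me^{-d(x,y)/s}\,dx\ls s^n,\qquad\int_\Sigma e^{-d(x,y)/s}\,dS(x)\ls s^k,
\end{equation}
where $dS$ is the induced measure. For $y'\in B(y,2\theta)$ we have
\[
\la d(x,y')\ge\tfrac12\la d(x,y')+\tfrac1{2\theta}d(x,y)-1.
\]
Hence $G\1_{B(y,2\theta)}(x)\ls e^{-d(x,y)/(2\theta)}$, and \eqref{ball} follows
from \eqref{vol}.

\smallskip
\noindent\textbf{High frequencies.}
By Cauchy--Schwarz and \eqref{vol}, $(Gf)^2\ls G(|f|^2)$. Therefore
$\|Gf\|_{L^\infty(\Sigma)}\ls\la^{n/2}\|f\|_2$ and
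$\|Gf\|_{L^2(\Sigma)}\ls\la^{(n-k)/2}\|f\|_2$. H\"older's inequality and
\eqref{cond} now give
\[
\|f\|_X\ls\la^{\frac n2-\frac kp}\|f\|_2\ls\Lambda\la^{1/2}\|f\|_2.
\]
Applied to $\sum_{m>2\la}\Pi_mf$, this yields the last term in \eqref{freq}.

\smallskip
\noindent\textbf{Low frequencies.}
It remains to prove that $\|v\|_X\ls\Lambda$ when $v=\Pi_mv$, $\|v\|_2=1$ and
$m\le2\la$. We use the fact that small translates of $v$ are quasimodes, to which
cluster bounds extend in a standard way (compare \cite{SZ}).

Let $L=\Delta_g+(m+i)^2$ and fix an integer $N\ge\delta+\gamma$. For every
integer $\ell\ge1$ we have $\Lambda(\ell)\le(1+\ell/m)^N\Lambda(m)$, and
$|\tau^2-(m+i)^2|\gtrsim m(1+|\ell-m|)$ for $\tau\in[\ell-1,\ell)$. By \eqref{hyp}
and Cauchy--Schwarz, every $w\in C^\infty(M)$ satisfies
\begin{equation}\label{quasi}
\|w\|_{L^p(\Sigma)}
\ls\sum_{\ell\ge1}\frac{\Lambda(\ell)\|\Pi_\ell Lw\|_2}{m(1+|\ell-m|)}
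\ls\frac{\Lambda(m)}m\big(\|Lw\|_2+m^{-N}\|Lw\|_{H^N}\big).
\end{equation}

Cover $\Sigma$ by finitely many compact pieces $\Sigma'\subset\Sigma$, each inside
a chart where $d$ is comparable to the Euclidean distance. Choose a smooth
$\zeta$, compactly supported in the chart and equal to $1$ on $\Sigma'$. For a
fixed small $h_0>0$ and $|h|\le h_0$, put $v_h(x)=\zeta(x)v(x+h)$. Writing
$\Delta_g=\sum_{|\alpha|\le2}c_\alpha\partial^\alpha$ in the chart, we have
\[
Lv_h=\zeta\,(Lv)(\cdot+h)+[\Delta_g,\zeta]\,v(\cdot+h)
+\zeta\sum_{|\alpha|\le2}\big(c_\alpha-c_\alpha(\cdot+h)\big)
\partial^\alpha v(\cdot+h).
\]
The differences of the coefficients are $O(|h|)$, together with all their
derivatives. Also $\|v\|_{H^s}\ls m^s$ and $\|Lv\|_{H^s}\ls m^{s+1}$ for
$s\ge0$. Thus $\|Lv_h\|_{H^s}\ls m^{s+1}(1+m|h|)$ for $s=0,N$. Since $m\le2\la$,
\eqref{quasi} gives
\begin{equation}\label{shift}
\|v(\cdot+h)\|_{L^p(\Sigma')}\ls\Lambda\,(1+\la|h|).
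\end{equation}
For some $c>0$ and all $x\in\Sigma'$,
\[
Gv(x)\ls\la^n\int_{|h|\le h_0}e^{-c\la|h|}|v(x+h)|\,dh+\la^ne^{-c\la}.
\]
Minkowski's inequality and \eqref{shift} give $\|Gv\|_{L^p(\Sigma')}\ls\Lambda$.
Summing over the pieces $\Sigma'$ completes the proof.
\end{proof}

\section{Resolvent estimates}

We now prove Proposition \ref{res}. Its first estimate follows from \eqref{freq}
and Cauchy--Schwarz, because
\[
\|\Pi_mRf\|_2\ls\la^{-1}(1+|m-\la|)^{-1}\|\Pi_mf\|_2.
\]

For the second, we follow \cite{BSSY} and start from
\[
\frac1{\tau^2-z^2}=\frac iz\int_0^\infty e^{izt}\cos t\tau\,dt.
\]
Fix a smooth $\rho$ with $\rho(t)=1$ for $t\le1$ and $\rho(t)=0$ for $t\ge2$, and
let $\beta(t)=\rho(t)-\rho(2t)$. Put $\theta_j=2^j/\la$, and let $J$ be the
largest integer with $\theta_J\le t_0/2$. The functions
\[
\phi_0(t)=\rho(\la t),\qquad\phi_j(t)=\beta(t/\theta_j)\quad(1\le j\le J),\qquad
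\phi_{J+1}(t)=1-\rho(t/\theta_J)
\]
sum to $1$. Therefore
\[
R=\sum_{j=0}^{J+1}S_j(P),\qquad
S_j(\tau)=\frac iz\int_0^\infty\phi_j(t)e^{izt}\cos t\tau\,dt.
\]

\subsection{A uniform bound}
For $0\le j\le J+1$ and $\tau\ge0$, we claim that
\begin{equation}\label{symbol}
|S_j(\tau)|\ls\la^{-1}\theta_j(1+\theta_j|\tau-\la|)^{-2}.
\end{equation}
If $j\ge1$, then $\psi(t)=\phi_j(t)e^{-t}$ vanishes near $0$ and satisfies
$\int|\psi|\ls\theta_j$ and $\int|\psi''|\ls\theta_j^{-1}$. For $j=J+1$ this uses
$t_0/2<\theta_{J+1}\le t_0$. Now write
$2e^{i\la t}\cos t\tau=\sum_\pm e^{i(\la\pm\tau)t}$. The trivial bound and two
integrations by parts give \eqref{symbol}, since $\la+\tau\ge|\la-\tau|$. If $j=0$,
put $\psi(t)=\frac iz\rho(\la t)e^{izt}$. Then
$|S_0(\tau)|\le\int_0^\infty|\psi|\ls\la^{-2}$ and
\[
\tau^2S_0(\tau)=-\psi'(0)-\int_0^\infty\psi''(t)\cos t\tau\,dt=O(1).
\]
So $|S_0(\tau)|\ls(\la+\tau)^{-2}$, which implies \eqref{symbol}.

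Let $q\in\{q_c,r\}$. By \eqref{symbol} and \eqref{sogge},
\[
\|\Pi_mS_j(P)f\|_2\ls\la^{-1}a_m\|f\|_{q'},\qquad
a_m=\theta_j(1+\theta_j|m-\la|)^{-2}m^{\sigma(q)}.
\]
Since $0<\sigma(q)\le\frac12$ and $\la^{-1}\le\theta_j\le1$, we have
\[
\sum_{m\le2\la}a_m\ls\la^{\sigma(q)},\qquad
\Big(\la\sum_{m>2\la}a_m^2\Big)^{1/2}\ls\theta_j^{-1}\la^{\sigma(q)-1}
\le\la^{\sigma(q)}.
\]
Thus $S_j(P)f\in L^2(M)$, and \eqref{freq} gives
\begin{equation}\label{uniform}
\|S_j(P)f\|_X\ls\Lambda\la^{\sigma(q)-1}\|f\|_{q'},\qquad
q\in\{q_c,r\},\quad0\le j\le J+1.
\end{equation}
With $q=r$, this is the required bound for the two terms $j=0$ and $j=J+1$.

\subsection{A gain on $L^1$}
Let $1\le j\le J$. By Minkowski's inequality, Lemma \ref{kernel} and
\eqref{ball},
\[
\|S_j(P)f\|_X\le\sup_{y\in M}\|S_j(P)(\cdot,y)\|_X\|f\|_1
\ls\la^{\frac{n-3}2}\theta_j^{-\frac{n-1}2+\frac kp}\|f\|_1.
\]
By \eqref{cond} and $\theta_j\le1$, the power of $\theta_j$ here is at most
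$\theta_j^{-\delta}=\la^\delta2^{-j\delta}$. Hence
\begin{equation}\label{gain}
\|S_j(P)f\|_X\ls2^{-j\delta}\Lambda\la^{\sigma(\infty)-1}\|f\|_1.
\end{equation}

\subsection{Interpolation}
Let $1\le j\le J$ and $\|f\|_{r'}=1$. Put $\mu=\la^n2^{-j\delta q_c}$. Let $f_1$
be the part of $f$ where $|f|^{r'}>\mu$, and let $f_2=f-f_1$. Since
$1\le r'<q_c'$,
\[
\|f_1\|_1\le\mu^{-\frac1r},\qquad\|f_2\|_{q_c'}\le\mu^{\frac1{q_c}-\frac1r}.
\]
Apply \eqref{gain} to $f_1$, and \eqref{uniform} with $q=q_c$ to $f_2$. This gives
\begin{align*}
\|S_j(P)f\|_X
&\ls\Lambda\la^{-1}\big(2^{-j\delta}\la^{\sigma(\infty)}\mu^{-\frac1r}
+\la^{\sigma(q_c)}\mu^{\frac1{q_c}-\frac1r}\big)\\
&=2\Lambda\la^{-1/2}\,2^{-j\delta(1-q_c/r)}.
\end{align*}
As $\delta>0$ and $q_c<r$, the sum over $j$ is $O(\Lambda\la^{-1/2})$. This proves
Proposition \ref{res}, and with it Theorems \ref{main} and \ref{transfer}. \qed

\section{Curved hypersurfaces and period integrals}

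\begin{corollary}
Let $V\in L^{n/2}(M)\cap\mathcal K(M)$ and $u\in E_\la$.
\begin{enumerate}
\item If $\Sigma$ is a hypersurface with definite second fundamental form and
$2\le p<\frac{2n}{n-1}$, then
\[
\|u\|_{L^p(\Sigma)}\ls\la^{\frac{n-1}3-\frac{2n-3}{3p}}\|u\|_2.
\]
\item If $k\le n-3$, then
\[
\Big|\int_\Sigma u\,dS\Big|\ls\la^{\frac{n-k-1}2}\|u\|_2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), the free estimate \eqref{hyp} holds with $\gamma=0$ and
$\delta=\frac{n-1}3-\frac{2n-3}{3p}$, by \cite{BGT,Hu}. We have $\delta\ge\frac16$
and
\[
\delta-\Big(\frac{n-1}2-\frac{n-1}p\Big)=\frac n{3p}-\frac{n-1}6>0,
\]
so Theorem \ref{transfer} applies. In case (2), we bound the integral by the
$L^2(\Sigma)$ norm, as in \cite{HWZ}, and use Theorem \ref{main}.
\end{proof}

Part (1) is \cite[Theorem 5.1]{HWZ} without its possible loss for $n\ge4$ and
$p<2.3$. Part (2) covers the range $n\ge9$, $n/2<k\le n-4$, which is the whole
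range where \cite[Theorem 1.4]{HWZ} allows a loss.

\end{document}
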